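\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Index Theory over \'Etale Groupoids via Bott Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Connes' index theorem for free proper cocompact
actions of Hausdorff \'etale groupoids, in the form established by
Gorokhovsky and Lott. It uses Chern--Weil theory, the Thom isomorphism and
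the index of one operator on Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is Connes' index formula for a family of elliptic
operators that is invariant under a smooth Hausdorff \'etale groupoid $G$
\cite[Section III.7.$\gamma$, Theorem 12]{C94}. Gorokhovsky and Lott proved
it by means of superconnections \cite{GL}. We give a proof that needs no
heat kernels and no limits.

The example to keep in mind comes from a discrete group $\Gamma$ and an
equivariant submersion $P\to B$. The action on $P$ is free, proper and
cocompact, while the action on $B$ is arbitrary. An invariant family of
Dirac operators on the fibers ought to have an index in the K-theory of
$B/\Gamma$. Since this quotient is seldom a reasonable space, one extracts
numbers from the index by pairing it with closed graded traces on an algebra
of noncommutative forms. The problem is to compute these numbers. It
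contains both the families index problem and the higher index problem for
coverings.

In general, let $B$ be the space of units of $G$. Let $G$ act freely,
properly and cocompactly on a manifold $P$, relative to a submersion
$\pi:P\to B$ with $n$-dimensional fibers $Z$. The fibers descend to a
foliation of the compact manifold $M=P/G$. Write $F$ for its tangent bundle
and $o(F)$ for the orientation line of $F$. A symbol class
$\sigma\in K_c(F^*)$ has an Atiyah--Singer index class
\begin{equation}\label{indexclass}
I(\sigma)=\pm\Td(F\otimes\C)\int_{F^*/M}\ch(\sigma)\in H^*_c(M;o(F)),
\end{equation}
with the customary sign, which depends only on $n$. If $F$ is spin of even
rank and $\sigma$ is the symbol of the Dirac operator coupled to a bundle
$V$, then $I(\sigma)=\widehat A(F)\ch(V)$ \cite{AS3}. For a general Clifford
module, $\ch(V)$ is replaced by the relative Chern character.

Let $\Omega^*_c(G)$ be the differential algebra of compactly supported
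noncommutative forms on $G$. A continuous closed graded trace $\eta$ on it
determines a class $\Phi_\eta$ in the cohomology of $BG$, twisted by the
orientation line of $B$. Let $\nu:M\to BG$ classify the action.

\begin{theorem}\label{main}
Let $D$ be a $G$-invariant, properly supported family of elliptic
pseudodifferential operators on the fibers of $\pi$. Then
\begin{equation}\label{formula}
\langle\ch(\Ind(D)),\eta\rangle=\int_M I(\sigma_D)\,\nu^*\Phi_\eta .
\end{equation}
In particular, for the Dirac operator coupled to $V$,
\begin{equation}
\langle\ch(\Ind(D)),\eta\rangle=\int_M\widehat A(F)\ch(V)\,\nu^*\Phi_\eta .
\end{equation}
\end{theorem}

This contains the index theorem of \cite[Theorems 4 and 6]{GL}. There $D$ is
of Dirac type, $G$ is assumed to have a suitable length function, and $\eta$
must extend to an algebra of rapidly decaying forms. None of these
conditions is needed here.

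We now describe the proof. Both sides of (\ref{formula}) are homomorphisms
on $K_c(F^*)$, compatible with the inclusion of open subsets of $M$. Suppose
first that the foliation is a bundle of Euclidean spaces over a transversal
$N$. Then the noncommutative part of the connection can be chosen constant
along the fibers, and it splits off from the two sides as a common factor.
What remains is an identity in the de Rham cohomology of $N$, which we check
on the Thom class.

To reach this situation, we multiply $B$ and $M$ by a sphere and multiply
the symbol by the Bott class. This changes neither side. The Bott class can
be concentrated near any point of the sphere, and we let that point vary
with $y\in M$, along an embedding of $M$. The symbol is then supported near
the graph of the embedding, where the foliation is a bundle of discs.

The closest earlier work is that of Connes and Skandalis \cite{CS}, and the
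transversal $N$ is theirs. They use Kasparov's bivariant theory to prove an
index theorem in the K-theory of the foliation $C^*$-algebra. Cohomological
formulas were derived along this route by Connes \cite{C86} and, for
Haefliger cohomology, by Benameur and Heitsch \cite{BH}. Behind it stand the
embedding proof of Atiyah and Singer \cite{AS1} and Atiyah's treatment of
periodicity \cite{At}. Our contribution is the observation that, for the
pairing (\ref{formula}), the passage to $N$ requires only excision and a
good choice of cutoff function. We never form a Kasparov product or a
product of two elliptic symbols in the fiber directions.

The local proofs \cite{Lo,GL,GL2,Go} use Getzler rescaling, together with a
comparison between the index and a heat kernel expression. Other approaches
use excision in cyclic cohomology, for coverings \cite{Ni}, or the algebraic
index theorem of deformation quantization \cite{PPT}. From \cite{Lo,GL} we
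take the connection $A$ and the definitions of the two sides of
(\ref{formula}). The index idempotent is that of Connes and Moscovici
\cite{CM}. That such pairings depend only on the symbol is known
\cite{CM,CR}, and we include a direct proof. Our method does not yield the
limit formula for differential forms in \cite[Theorem 2]{GL}.

Besides the pseudodifferential calculus and standard topological K-theory,
we quote only the equivariant index of the Bott operator on $\R^n$. These
facts are stated as (P), (K), (T) and (B) below.

In Section \ref{traces} we describe the right-hand side of (\ref{formula}),
and in Section \ref{operators} the left-hand side. Section \ref{proof} shows
that they are equal. Section \ref{translation} matches our notation with
that of \cite{GL}.

\section{Closed Graded Traces}\label{traces}

In this section we rewrite the noncommutative forms in terms of a sheaf on
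$B$. We then express $\nu^*\Phi_\eta$ as a current on $M$.

Until Subsection \ref{end} the action is free and proper, but $M$ need not
be compact. An invariant set is called $G$-compact if its quotient is
compact. We write $r,s$ for the range and source maps and put
$G^x=r^{-1}(x)$. The product $z\gamma$ is defined when $\pi(z)=r(\gamma)$.
The quotient map $z\mapsto[z]$ is a local diffeomorphism, and we identify
objects on $M$ with invariant objects on $P$. All commutators are graded.

For $x\in B$, let $\Lambda_x$ be the free unital algebra on generators
$\theta_g$ of degree one, where $g\in G^x\setminus\{x\}$. Put $\theta_x=0$.
Each $g$ extends to a local section of $r$. As $G$ is Hausdorff, two such
sections agree on an open and closed set. The $\Lambda_x$ thus form a sheaf
$\Lambda$. Put $\cL=\Omega^*_B\,\widehat\otimes\,\Lambda$. Locally its
sections are finite sums of terms $\omega\,\theta_{g_1}\cdots\theta_{g_k}$,
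with $\omega$ a form on $B$. Extend the de Rham differential to $\cL$, and
extend the action of $\gamma\in G$ on germs of forms to an algebra
isomorphism $\cL_{s(\gamma)}\to\cL_{r(\gamma)}$, by
\begin{equation}\label{rules}
d\theta_g=-\theta_g^2,\qquad
\gamma\cdot\theta_g=\theta_{\gamma g}-\theta_\gamma .
\end{equation}
Then
\begin{equation}\label{gauge}
\gamma\circ d\circ\gamma^{-1}=d+[\theta_\gamma,\,\cdot\,],
\end{equation}
since these derivations agree on forms and both send
$\theta_{\gamma g}-\theta_\gamma$ to $-(\theta_{\gamma g}-\theta_\gamma)^2$.

\begin{definition}\label{closedtrace}
A closed trace is a continuous linear functional $\eta$ on the compactly
supported sections of $\cL$ that vanishes on commutators, on exact elements
and in large degrees, and satisfies $\eta(U\cdot\omega)=\eta(\omega)$
whenever $U\subset G$ is an open bisection and $\omega$ is supported in
$s(U)$.
\end{definition}

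Continuity means that
$\omega\mapsto\eta(\omega\,\theta_{g_1}\cdots\theta_{g_k})$ is a current.
If $G=B$ then a closed trace is just a closed current. A closed graded trace
on $\Omega^*_c(G)$ restricts to a closed trace, and only this restriction
enters (\ref{formula}); see Section \ref{translation}. We fix a closed trace
$\eta$.

A \emph{cutoff function} is a function $h\in C^\infty(P)$ whose support is
proper over $M$ and which satisfies
\begin{equation}\label{cutoff}
\sum_{\gamma\in G^{\pi(z)}}h(z\gamma)=1 .
\end{equation}
To construct one, take local sections $\ell_i$ of $P\to M$ and a subordinate
locally finite partition of unity $\rho_i$ with compact supports. Transport
$\rho_i$ to the image of $\ell_i$ and add.

For a form $f$ on $P$ with coefficients in $\Lambda$, put
$(\gamma\cdot f)(z)=\gamma\cdot f(z\gamma)$. If $f$ has compact support, put
$(\Av f)(z)=\sum_{\gamma\in G^{\pi(z)}}(\gamma\cdot f)(z)$. This sum is
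locally finite and invariant. We write $\int_Z$ for integration along the
fibers, with signs chosen so that it commutes with $d$.

\begin{lemma}\label{average}
Let $f$ be a compactly supported $\Lambda$-valued form on $P$ twisted by
$o(F)$, or a compactly supported $\cL$-valued fiberwise density. Then
$\eta(\int_Z h\Av f)=\eta(\int_Z f)$.
\end{lemma}

\begin{proof}
Put $\xi(\gamma)=\int_{Z_{r(\gamma)}}h\,(\gamma\cdot f)$. By properness,
$\xi$ has compact support in $G$. At $x\in B$ we have
\[
\int_Z h\Av f=\sum_{r(\gamma)=x}\xi(\gamma),\qquad
\int_Z f=\sum_{s(\gamma)=x}\gamma^{-1}\cdot\xi(\gamma),
\]
the second equation by (\ref{cutoff}). Split $\xi$ into pieces supported in
bisections and use the invariance of $\eta$.
\end{proof}

For an invariant twisted form $f$ with $G$-compact support, put
$\tau(f)=\eta(\int_Z hf)$. Since $f=\Av(h'f)$ for any cutoff function $h'$,
Lemma \ref{average} shows that $\tau$ is independent of $h$. Define
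\begin{equation}
A(z)=\sum_{\gamma\in G^{\pi(z)}}h(z\gamma)\,\theta_\gamma,\qquad
\Theta=dA+A^2,\qquad d_A=d+[A,\,\cdot\,].
\end{equation}
From (\ref{rules}) and (\ref{cutoff}), $\gamma\cdot A=A-\theta_\gamma$. By
(\ref{gauge}) it follows that $d_A$ commutes with $G$ and that
\begin{equation}\label{curvinv}
\gamma\cdot\Theta
=(d+[\theta_\gamma,\,\cdot\,])(A-\theta_\gamma)+(A-\theta_\gamma)^2=\Theta .
\end{equation}
For $\alpha\in\Omega^*_c(M;o(F))$, put
\begin{equation}
C_\eta(\alpha)=\tau\big(\alpha\,e^{-\Theta/2\pi i}\big).
\end{equation}

\begin{lemma}\label{current}
The current $C_\eta$ is closed. Its values on closed forms do not depend on
$h$.
\end{lemma}

\begin{proof}
If $f$ is invariant with $G$-compact support then $d_Af=\Av(d_A(hf))$. Hence
\[
\tau(d_Af)=\eta\Big(d\int_Z hf+\int_Z[A,hf]\Big)=0,
\]
because the last integral is a sum of commutators in $\cL$. As
$d_A\Theta=0$, we obtain $C_\eta(d\alpha)=0$. Along a linear path of cutoff
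functions, $\dot A$ is invariant and
$\frac{d}{dt}\Theta^k=d_A\sum_{i+j=k-1}\Theta^i\dot A\,\Theta^j$. So
$\frac{d}{dt}\tau(\alpha\,\Theta^k)=0$ if $\alpha$ is closed.
\end{proof}

The class $\Phi_\eta$ is defined by the universal version of this
construction \cite[Section 6]{GL}. Let $EG\to B$ be the bar construction,
whose fiber over $x$ has a simplex for each finite sequence of arrows with
source $x$. The barycentric coordinate $J$ of the unit vertex satisfies
(\ref{cutoff}). Form $e^{-\Theta/2\pi i}$ from $J$, and use $\eta$ to turn
each monomial in the $\theta_g$ into a twisted distributional form on $B$.
The result descends to $BG=EG/G$ and represents $\Phi_\eta$.

Suppose that $M$ is compact and that $h$ is built from $\ell_i$ and $\rho_i$
as above. Write $z=\ell_i([z])\gamma_i(z)$. Send $z$ to the point with
barycentric coordinates $\rho_i([z])$ in the simplex with vertices
$\gamma_i(z)$. This equivariant map $P\to EG$ covers a classifying map
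$\nu$, and it pulls $J$ back to $h$. Therefore, for closed $\alpha$,
\begin{equation}\label{rhs}
\int_M\alpha\;\nu^*\Phi_\eta=C_\eta(\alpha).
\end{equation}

\section{Fiberwise Operators and the Index}\label{operators}

In this section we define the left-hand side of (\ref{formula}) and show
that it depends only on the symbol class. The argument is ordinary
Chern--Weil theory.

Let $E=E^+\oplus E^-$ be a vector bundle on $M$. Let $\cK$ be the algebra of
invariant fiberwise smoothing operators on $E$, with coefficients in $\cL$,
whose kernels have $G$-compact support in $P\times_BP$. Near each point such
a kernel is a finite sum of ordinary smooth kernels multiplied by sections
of $\cL$. We take kernels to be densities in the second variable. Adding the
invariant fiberwise differential operators with coefficients in $\cL$, we
obtain a graded algebra $\cA$ in which $\cK$ is an ideal. For a compactly
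supported kernel $k$, and for $K\in\cK$, put
\begin{equation}
\Tr k=\int_Z\tr k(z,z),\qquad \tau(K)=\eta(\Tr(hK)).
\end{equation}
Again $\tau$ is independent of $h$, by Lemma \ref{average}.

Choose a complement to $F$ in $TM$ and a connection on $E$. Let $\nabla^0$
be covariant differentiation along horizontal lifts, extended to
$\cL$-valued sections by the Leibniz rule. Put $\nabla=\nabla^0+A$. The
computation (\ref{curvinv}) shows that $[\nabla,\,\cdot\,]$ commutes with
$G$ and that $\nabla^2\in\cA$. Different choices change $\nabla$ by an
element of $\cA^1$. We call any operator in $\nabla+\cA^1$ a
\emph{connection}.

\begin{lemma}\label{trace}
If $K\in\cK$, and $X$ is a connection or an element of $\cA$, then
$\tau([X,K])=0$.
\end{lemma}

\begin{proof}
Put $k=hK$. Then $[X,K]=\Av[X,k]$, so $\tau([X,K])=\eta(\Tr[X,k])$ by Lemma
\ref{average}. Suppose that $X\in\cA$ or $X=A$. Using partitions of unity,
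we may assume that $X=\lambda X'$ and $k=\mu k'$, where $\lambda,\mu$ are
local sections of $\cL$ and $X',k'$ have scalar coefficients. Then
$\Tr[X,k]=[\lambda,\mu]\Tr(X'k')$, which $\eta$ annihilates. Finally, in a
product chart for $\pi$, the operator $\nabla^0$ is $d$ plus a fiberwise
differential operator with coefficients in $\Omega^1_B$. These coefficients
are central in $\cL$, so $\Tr[\nabla^0,k]=d\Tr k$.
\end{proof}

Let $p_0$ be the projection onto $E^-$, and let $p\in p_0+\cK^0$ be an
idempotent. Put $\nabla_p=p\nabla p$. Then
$\nabla_p^2=p\nabla^2p+p[\nabla,p]^2\in\cA$. Since $p\equiv p_0$ modulo
$\cK$, each homogeneous component of
\begin{equation}\label{chern}
\ch(p,\nabla)=p\,e^{-\nabla_p^2/2\pi i}-p_0\,e^{-\nabla_{p_0}^2/2\pi i}
\end{equation}
lies in $\cK$.

\begin{lemma}\label{cw}
The number $\tau(\ch(p,\nabla))$ does not depend on the connection. It is
constant along any smooth path of idempotents for which $p-p_0$ is supported
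in a fixed $G$-compact set. If $G=B$ then $\Tr\ch(p,\nabla)$ is a closed
form.
\end{lemma}

\begin{proof}
Put $\nabla'=\nabla_p+\nabla_{1-p}=\nabla+(2p-1)[\nabla,p]$, and define
$\nabla'_0$ in the same way from $p_0$. These are connections, and they
differ by an element of $\cK$. Suppose that $X=pXp$ and $X_0=p_0X_0p_0$ are
elements of $\cA$ with $X-X_0\in\cK$. Then
\begin{equation}\label{relative}
[\nabla_p,X]-[\nabla_{p_0},X_0]=[\nabla',X-X_0]+[\nabla'-\nabla'_0,X_0],
\end{equation}
and $\tau$ annihilates this by Lemma \ref{trace}.

Let $p$ and $\nabla$ depend on $t$. The element $u=[\dot p,p]$ of $\cK$
satisfies $\dot p=[u,p]$. Hence $\frac{d}{dt}\nabla_p=[u,\nabla_p]+w$, where
$w=p(\dot\nabla+[\nabla,u])p$, and so
\[
\frac{d}{dt}\big(p\nabla_p^{2k}\big)=[u,p\nabla_p^{2k}]+[\nabla_p,X],
\qquad X=\sum_{i+j=k-1}\nabla_p^{2i}\,w\,\nabla_p^{2j}.
\]
The same formula holds for $p_0$, with $u=0$ and with some
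$X_0\equiv X$ modulo $\cK$. Subtracting, and using Lemma \ref{trace} and
(\ref{relative}), gives the first two assertions.

For the last one, take $X=p\nabla_p^{2k}$ and $X_0=p_0\nabla_{p_0}^{2k}$.
The left-hand side of (\ref{relative}) is zero. As $\cL=\Omega^*_B$, the
proof of Lemma \ref{trace} shows that the trace of the right-hand side is
$d\Tr(X-X_0)$.
\end{proof}

By an \emph{elliptic family} we mean an invariant family $D$ of classical
elliptic pseudodifferential operators from $E^+$ to $E^-$ with the following
property. There is a bundle map $\varphi$, invertible outside a compact
subset of $M$, such that the kernel of $D-\varphi$ has $G$-compact support.
For compact $M$ this only says that $D$ is properly supported. For
noncompact $M$ we use only operators of order zero. (If $n=0$, we regard
$\varphi$ as the symbol.) We need two standard facts.

\medskip\noindent
{\bf (P)} Every elliptic symbol that is a bundle isomorphism outside a
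compact subset of $M$ is the symbol of an elliptic family $D$. There is an
elliptic family $Q$ such that $S_+=1-QD$ and $S_-=1-DQ$ lie in $\cK$. Both
constructions can be carried out smoothly in parameters. This is the
calculus on the Lie groupoid $(P\times_BP)/G$ \cite{C79,NWX}.

\medskip\noindent
{\bf (K)} The group $K_c(F^*)$ consists of such symbols of order zero,
modulo homotopy and the addition of bundle isomorphisms. Each class has a
representative that is the identity of a trivial bundle outside a compact
subset of $M$ \cite[Section 2]{AS1}.

\medskip
The index idempotent is
\begin{equation}\label{idem}
p=\begin{pmatrix}S_+\\D\end{pmatrix}
\begin{pmatrix}S_+&(1+S_+)Q\end{pmatrix}
=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\S_-D&1-S_-^2\end{pmatrix}.
\end{equation}
It is idempotent because the product of the two factors in the other order
is $1$. By definition, $\Ind(D)=[p]-[p_0]$ and
\begin{equation}\label{lhs}
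\langle\ch(\Ind(D)),\eta\rangle=\tau(\ch(p,\nabla)).
\end{equation}

\begin{proposition}\label{symbol}
There is a homomorphism $a_\eta:K_c(F^*)\to\C$ whose value on $\sigma_D$ is
{\rm(\ref{lhs})}. If $W\subset M$ is open, then its composite with
$K_c(F^*|_W)\to K_c(F^*)$ is the homomorphism $a_\eta$ of the $G$-manifold
$P|_W$.
\end{proposition}

\begin{proof}
The parametrices of $D$ form a convex set, as do the families with a given
symbol. By (P) and Lemma \ref{cw}, the number (\ref{lhs}) therefore depends
only on the homotopy class of the symbol. It is additive under direct sums.
It vanishes if $D$ is a bundle isomorphism, since $Q=D^{-1}$ gives $p=p_0$.
By (K), the families of order zero define a homomorphism.

If $M$ is compact and $D$ has order $k$, let $T_t$ be a quantization of
$(1+|\xi|^2)^{-kt/2}$, with $T_0=1$. Then $T_tT_{-t}-1$ and $T_{-t}T_t-1$
are smooth paths in H\"ormander's class $\Psi^{-1/2}_{1,0}$. The asymptotic
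Neumann series thus gives a smooth path of parametrices for $DT_t$. By Lemma
\ref{cw}, we may replace $D$ by $DT_1$, which has order zero and the same
symbol class.

A class on $W$ is represented by a family that is the identity outside a
compact set. Extend this family and its parametrix by the identity. Choose
the cutoff function and the connection over $M$, and restrict them to $W$.
Then the kernels (\ref{chern}) for $W$ and for $M$ coincide.
\end{proof}

\section{Proof of the Index Theorem}\label{proof}

Define a homomorphism $\delta_\eta:K_c(F^*)\to\C$ by
\begin{equation}
\delta_\eta(\sigma)=a_\eta(\sigma)-C_\eta(I(\sigma)).
\end{equation}
Like $a_\eta$, it is compatible with open subsets of $M$. By (\ref{rhs}),
Theorem \ref{main} says that $\delta_\eta=0$ when $M$ is compact. We prove
the vanishing first for vector bundles over a manifold, and then for vector
bundles over a transversal. We then reduce the general case to the second of
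these.

\subsection{Vector bundles}

Let $Y\to X$ be a Euclidean vector bundle of rank $n$. Take $G=B=X$ and
$P=M=Y$. As a bundle over $X$, the space $F^*$ is $Y\otimes\C$. We use two
classical facts.

\medskip\noindent
{\bf (T)} For compact $X$, multiplication by the Thom class $\lambda_Y$ is
an isomorphism $K(X)\to K_c(F^*)$. The formula for the Chern character of a
Thom class gives $\int_{Y/X}I(\lambda_Y)=1$, and this fixes the sign in
(\ref{indexclass}) \cite{AS1,AS3}.

\medskip\noindent
{\bf (B)} There is an $O(n)$-invariant elliptic operator $b$ of order zero
on $\R^n$, equal to a bundle isomorphism outside a ball, whose symbol is the
equivariant Thom class and for which $[\Ker b]-[\Ker b^*]=1$ in $R(O(n))$.
This is the normalization property (B2) of \cite{AS1}. See
\cite[Section 19.2]{Ho} for a derivation from the harmonic oscillator.

\medskip
By Lemma \ref{cw}, the form $\Tr\ch(p,\nabla)$ has a class in $H^*_c(X)$.
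Closed currents separate the points of $H^*_c(X)$. So by Proposition
\ref{symbol}, this class is given by a homomorphism
$c:K_c(F^*)\to H^*_c(X)$.

\begin{proposition}\label{vector}
Suppose that $X$ is a closed manifold, or the total space of a vector bundle
over one. Then $c(\sigma)=\int_{Y/X}I(\sigma)$.
\end{proposition}

\begin{proof}
Suppose first that $X$ is closed. By (T), it is enough to show that
$c(V\cdot\lambda_Y)=\ch(V)$ for each vector bundle $V$ on $X$. Use the
orthonormal frame bundle of $Y$ to place a copy of $b$ in each fiber, and
tensor with $V$. This gives a family with symbol $V\cdot\lambda_Y$. For the
parametrix use the generalized inverse of $b$, which is invariant and is a
bundle isomorphism outside the ball. Then $S_+$ and $S_-$ are the
projections onto $V\otimes V_+$ and $V\otimes V_-$, where $V_+$ and $V_-$
are the bundles associated to $\Ker b$ and $\Ker b^*$. Equation (\ref{idem})
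becomes $p=S_+\oplus(1-S_-)$.

A principal connection on the frame bundle and a connection on $V$ induce a
connection $\nabla$ that commutes with $S_\pm$. Thus
\[
\Tr\ch(p,\nabla)
=\Tr\big(S_+e^{-\nabla^2/2\pi i}\big)-\Tr\big(S_-e^{-\nabla^2/2\pi i}\big).
\]
This represents $\ch(V)(\ch(V_+)-\ch(V_-))$, which is $\ch(V)$ by (B).

Now let $X$ be a vector bundle over a closed manifold $X_0$. Let
$\widehat X$ be the sphere bundle obtained by adding a point to each fiber.
As $Y$ is isomorphic to a pullback from $X_0$, it extends to $\widehat X$.
Both sides of the desired equation commute with extension by zero, so they
have the same image in $H^*(\widehat X)$. The map
$H^*_c(X)\to H^*(\widehat X)$ is injective, because $\widehat X\setminus X$
is a retract of $\widehat X$.
\end{proof}

\subsection{Vector bundles over a transversal}

We return to a general $G$. Let $\widetilde N$ be a free proper $G$-manifold
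for which $\widetilde N\to B$ is a local diffeomorphism. Put
$N=\widetilde N/G$.

\begin{proposition}\label{transversal}
Suppose that $N$ is the total space of a vector bundle over a closed
manifold, that $M\to N$ is a vector bundle, and that $P$ is its pullback to
$\widetilde N$. Then $\delta_\eta=0$.
\end{proposition}

\begin{proof}
Choose a cutoff function on $\widetilde N$, and let $C^N_\eta$ be the
resulting closed current on $N$. Use the pullback of this function as the
cutoff function on $P$. Then $A$ and $\Theta$ are pulled back from
$\widetilde N$. Since $\int_Z=\int_{\widetilde N/B}\int_{P/\widetilde N}$,
\begin{equation}\label{top}
C_\eta(I(\sigma))=C^N_\eta\Big(\int_{M/N}I(\sigma)\Big).
\end{equation}

Represent $\sigma$ by an elliptic family on the fibers of $M\to N$, and
choose $Q$ and $\nabla^0$ for this vector bundle. Lift them to $P$. The
kernels are then supported on $P\times_{\widetilde N}P$, which is open and
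closed in $P\times_BP$. Since $A$ is constant on the fibers of
$P\to\widetilde N$, it commutes with $p$. Hence $\nabla_p=\nabla^0_p+pA$ and
\[
\nabla_p^2=(\nabla^0_p)^2+p\,\Theta .
\]
The two summands commute, because the first has coefficients in
$\Omega^*_B$ and $\Theta$ is constant on the same fibers. The same is true
for $p_0$. So $\ch(p,\nabla)=\ch(p,\nabla^0)\,e^{-\Theta/2\pi i}$, and taking
the trace gives
\begin{equation}\label{an}
a_\eta(\sigma)=C^N_\eta(c(\sigma)).
\end{equation}
By Proposition \ref{vector}, the numbers (\ref{top}) and (\ref{an}) are
equal.
\end{proof}

\subsection{The general case}\label{end}

Let $M$ be compact. Choose an embedding $\iota:M\to\R^{2m}$ and put
$\Sigma=\R^{2m}\cup\{\infty\}$. Regard $\Sigma$ as a groupoid consisting of
units. Then $G\times\Sigma$ acts on $P\times\Sigma$, with quotient
$M\times\Sigma$, and $\eta'=\eta\circ\int_\Sigma$ is a closed trace for it.
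The new leaves are the sets $L\times\{w\}$, with $L$ a leaf in $M$.

\begin{lemma}\label{sphere}
For $\sigma\in K_c(F^*)$ and $\beta\in K(\Sigma)$,
\[
\delta_{\eta'}(\sigma\boxtimes\beta)=\delta_\eta(\sigma)\int_\Sigma\ch(\beta).
\]
\end{lemma}

\begin{proof}
We may assume that $\beta$ is a vector bundle, with connection
$\nabla^\beta$ and curvature $R$. It is constant along the leaves, so we can
use $D\otimes1$, $p\otimes1$, the same cutoff function, and the connection
$\nabla+\nabla^\beta$. This adds the commuting term $pR$ to $\nabla_p^2$,
and similarly for $p_0$. Thus (\ref{chern}) is multiplied by
$e^{-R/2\pi i}$, and $a_\eta(\sigma)$ is multiplied by
$\int_\Sigma\ch(\beta)$. On the other side, $\Theta$ is unchanged and
$I(\sigma\boxtimes\beta)=I(\sigma)\ch(\beta)$.
\end{proof}

\begin{lemma}\label{tube}
The graph of $\iota$ has an open neighborhood $W\subset M\times\R^{2m}$ such
that the $(G\times\Sigma)$-manifold $(P\times\Sigma)|_W$ satisfies the
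hypotheses of Proposition {\rm\ref{transversal}}.
\end{lemma}

\begin{proof}
Let $N\to M$ be the orthogonal complement of $d\iota(F)$ in the trivial
bundle with fiber $\R^{2m}$. Let $\exp$ be the leafwise exponential map of a
metric on $F$. Define $\Psi:F\oplus N\to M\times\R^{2m}$ by
\begin{equation}\label{psi}
\Psi(y,u,v)=(\exp_yu,\ \iota(y)+v).
\end{equation}
It maps the zero section diffeomorphically onto the graph. Its derivative
there is $(\dot y,u,v)\mapsto(\dot y+u,\ d\iota(\dot y)+v)$. A vector in the
kernel has $\dot y=-u$ and $v=d\iota(u)$, which forces $u=v=0$. The
dimensions agree, so for small $\epsilon$ the map $\Psi$ is a diffeomorphism
from $\{|u|<\epsilon,\ |v|<\epsilon\}$ onto a neighborhood $W$ of the graph.
Rescaling the discs radially identifies $W$ with the vector bundle
$F\oplus N\to N$.

The same formula with $z\in P$ in place of $y$, and $\iota([z])$ in place of
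$\iota(y)$, defines an equivariant lift of $\Psi$. It is bijective on each
orbit, as the actions are free. It therefore identifies $(P\times\Sigma)|_W$
with the pullback of $W\to N$ to $\widetilde N=P\times_MN$. The projection
to $B\times\Sigma$ does not depend on $u$, so it factors through
$\widetilde N$. The resulting map $\widetilde N\to B\times\Sigma$ is a
submersion between manifolds of equal dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon>0$ so that $W$ contains
$\{(y,w):|w-\iota(y)|\le\epsilon\}$. Let
$\beta\in K_c(\R^{2m})\subset K(\Sigma)$ be the Bott class, so that
$\int_\Sigma\ch(\beta)=\pm1$. Represent it with support in the ball of
radius $\epsilon$ about the origin. The maps
\[
(y,\xi,w)\mapsto(y,\xi,w-t\,\iota(y)),\qquad 0\le t\le1,
\]
form a proper homotopy of $F^*\times\R^{2m}$. So the class
$\sigma_D\boxtimes\beta$ equals its pullback by the map at $t=1$, and this
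pullback has compact support lying over $W$. By Proposition \ref{symbol},
Lemma \ref{tube} and Proposition \ref{transversal},
$\delta_{\eta'}(\sigma_D\boxtimes\beta)=0$. By Lemma \ref{sphere},
$\delta_\eta(\sigma_D)=0$.
\end{proof}

\noindent
{\bf Remark.} Consider a foliation of a compact manifold whose holonomy
groupoid is Hausdorff. Let $B$ be a complete transversal, let $P$ consist of
the holonomy classes of paths with source in $B$, and let $G$ consist of
those with both ends in $B$. Then Theorem \ref{main} is Connes' foliation
index formula.

\section{Translation}\label{translation}

In this section we check that the objects above are those of
\cite[Sections 2, 3, 5 and 6]{GL}. No result of that paper is used.

The algebra $\Omega^*_c(G)$ is spanned by the elements
$\omega\,\gamma_0\,d\gamma_1\cdots d\gamma_k$. Here the $\gamma_i$ are local
bisections and $\omega$ is a compactly supported form on the range of their
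product. One computes with the Leibniz rule, the action of $G$ on forms, and
the rule that $d$ of a unit is zero. Put $\theta_\gamma=d\gamma\,\gamma^{-1}$.
This element graded-commutes with forms on $B$. With
$g_i=\gamma_0\cdots\gamma_i$, the Leibniz rule gives
\begin{gather}
\gamma\,\theta_g\,\gamma^{-1}=\theta_{\gamma g}-\theta_\gamma,\qquad
d\theta_\gamma=\theta_\gamma^2,\\
\gamma_0\,d\gamma_1\cdots d\gamma_k
=(\theta_{g_1}-\theta_{g_0})\cdots(\theta_{g_k}-\theta_{g_{k-1}})\,g_k .
\label{basis}
\end{gather}
The part of $\Omega^*_c(G)$ concentrated at the units is the part where
$g_k$ is a unit $x$. There the products (\ref{basis}) with
$g_{i-1}\neq g_i$ form a basis for the words of length $k$ in the
$\theta_g$. Indeed, if $g_{k-1},g_{k-2},\ldots$ are chosen in turn, then
each factor runs through a basis of $\Lambda^1_x$.

This part of $\Omega^*_c(G)$ is therefore the graded opposite of the algebra
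of compactly supported sections of $\cL$. Passing to the opposite accounts
for the sign in (\ref{rules}), and does not affect the notion of a graded
trace. The action of $G$ is by conjugation. Hence a closed graded trace on
$\Omega^*_c(G)$ restricts to a closed trace in the sense of Definition
\ref{closedtrace}.

In \cite{GL} the space $C^\infty_c(P;E)$ is a left $C^\infty_c(G)$-module.
By (\ref{basis}), its tensor product with $\Omega^*_c(G)$ is the space of
compactly supported $\cL$-valued sections of $E$. Module endomorphisms are
invariant and multiply coefficients on the right, which is why we use the
opposite algebra. The noncommutative part of the connection in \cite{GL} is
\begin{equation}
\nabla^{0,1}f=\sum_\gamma d\gamma\otimes h\,(\gamma^{-1}\cdot f)
=\sum_\gamma\theta_\gamma\otimes(\gamma\cdot h)f=Af .
\end{equation}
So the connection $\nabla^{can}$ of that paper is $d+A$, and its Chern
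character is $e^{-\Theta/2\pi i}$. The trace $\Tr_{\langle e\rangle}$ is
computed by writing
\[
d\gamma_1\cdots d\gamma_k\,K
=(d\gamma_1\cdots d\gamma_k\,\gamma_0)(\gamma_0^{-1}K),\qquad
\gamma_0=(\gamma_1\cdots\gamma_k)^{-1},
\]
and integrating the diagonal of the kernel of $\gamma_0^{-1}K$ against a
cutoff function. The first factor lies in $\Lambda$, so this is our
$\Tr(h\,\cdot\,)$. The functional $\widetilde\eta$ of \cite{GL} is thus
$\tau$.

Finally, the index in \cite{GL} is defined by (\ref{idem}), with a
parametrix of finite propagation, and it is paired with $\widetilde\eta$ by
(\ref{chern}) and (\ref{lhs}). All kernels in this pairing lie in $\cK$. So
a closed graded trace on the larger algebra $\Omega^*_\omega(G)$ of rapidly
decaying forms enters only through its restriction to $\Omega^*_c(G)$.
Theorems 4 and 6 of \cite{GL} are therefore special cases of Theorem
\ref{main}.

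\begin{thebibliography}{99}

\bibitem{At} M. Atiyah, Bott periodicity and the index of elliptic
operators, Quart. J. Math. Oxford 19 (1968), 113--140.

\bibitem{AS1} M. Atiyah and I. Singer, The index of elliptic operators I,
Ann. of Math. 87 (1968), 484--530.

\bibitem{AS3} M. Atiyah and I. Singer, The index of elliptic operators III,
Ann. of Math. 87 (1968), 546--604.

\bibitem{BH} M.-T. Benameur and J. Heitsch, Index theory and non-commutative
geometry I. Higher families index theory, K-Theory 33 (2004), 151--183.

\bibitem{CR} P. Carrillo Rouse, Higher localized analytic indices and strict
deformation quantization, arXiv:0810.4480.

\bibitem{C79} A. Connes, Sur la th\'eorie non commutative de
l'int\'egration, in Lecture Notes in Math. 725, Springer, 1979, 19--143.

\bibitem{C86} A. Connes, Cyclic cohomology and the transverse fundamental
class of a foliation, in Geometric Methods in Operator Algebras, Pitman Res.
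Notes Math. 123, Longman, 1986, 52--144.

\bibitem{C94} A. Connes, Noncommutative Geometry, Academic Press, 1994.

\bibitem{CM} A. Connes and H. Moscovici, Cyclic cohomology, the Novikov
conjecture and hyperbolic groups, Topology 29 (1990), 345--388.

\bibitem{CS} A. Connes and G. Skandalis, The longitudinal index theorem for
foliations, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{Go} A. Gorokhovsky, Bivariant Chern character and the longitudinal
index theory, arXiv:math/0504092.

\bibitem{GL} A. Gorokhovsky and J. Lott, Local index theory over \'etale
groupoids, J. Reine Angew. Math. 560 (2003), 151--198; arXiv:math/0106035.

\bibitem{GL2} A. Gorokhovsky and J. Lott, Local index theory over foliation
groupoids, arXiv:math/0407246.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators III, Springer, 1985.

\bibitem{Lo} J. Lott, Superconnections and higher index theory, Geom. Funct.
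Anal. 2 (1992), 421--454.

\bibitem{Ni} V. Nistor, Higher index theorems and the boundary map in cyclic
cohomology, Doc. Math. 2 (1997), 263--295.

\bibitem{NWX} V. Nistor, A. Weinstein and P. Xu, Pseudodifferential
operators on differential groupoids, Pacific J. Math. 189 (1999), 117--152.

\bibitem{PPT} M. Pflaum, H. Posthuma and X. Tang, The localized longitudinal
index theorem for Lie groupoids and the van Est map, arXiv:1112.4857.

\end{thebibliography}
\end{document}
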